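\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\tA}{\mathsf{A}}
\newcommand{\tB}{\mathsf{B}}
\newcommand{\tC}{\mathsf{C}}
\newcommand{\T}{^{\mathsf T}}
\newcommand{\one}{\mathbf 1}

\title{On a problem of Lou, Lu and Zhai: Non-$r$-partite $K_{r+1}$-free graphs\\ of given size and maximum spectral radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lou, Lu and Zhai asked which $K_{r+1}$-free graphs with $m$ edges and chromatic number at least $r+1$ have the largest spectral radius, where $r\ge3$. We describe these graphs for every $r\ge 3$ and all sufficiently large $m$. Each of them arises from a complete $r$-partite graph by one of three explicit operations, which add at most two vertices. The choice of operation is governed by the position of $m$ between consecutive Tur\'an numbers. As a consequence, every graph in the class satisfies $\rho^2\le 2(1-1/r)(m-r-1)+o(1)$, and the constant $r+1$ is best possible.

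\medskip
\noindent\textbf{Keywords.} spectral radius; non-$r$-partite graph; Brualdi--Hoffman--Tur\'an problem; clique.

\noindent\textbf{MSC 2020.} 05C35, 05C50.
\end{abstract}

\section{Introduction}

Let $\rho(G)$ be the adjacency spectral radius of a graph $G$. Nikiforov \cite{Nik} proved that a $K_{r+1}$-free graph with $m$ edges satisfies
\begin{equation}\label{eq:nik}
\rho(G)^2\le 2(1-1/r)m .
\end{equation}
Regular complete $r$-partite graphs attain this bound, and Li, Liu and Zhang \cite{LLZ} proved the corresponding stability theorem. It is natural to ask what replaces \eqref{eq:nik} once $r$-partite graphs are excluded.

If the number of vertices is prescribed, the answer is known. Brouwer \cite{Brouwer} found the largest size of a non-$r$-partite $K_{r+1}$-free graph, and Kang and Pikhurko \cite{KP} described the extremal graphs. The largest spectral radius was found by Lin, Ning and Wu \cite{LNW} for $r=2$ and by Li and Peng \cite{LP} for all $r$. O and Wu \cite{OWu} treated other color-critical forbidden graphs. Wu and Lu \cite{WuLu} then showed that for such graphs the edge and spectral problems can have different solutions.

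If the number of edges is prescribed, the case $r=2$ has been studied in detail. Lin, Ning and Wu \cite{LNW} proved that $\rho(G)\le\sqrt{m-1}$ for non-bipartite triangle-free graphs. Zhai and Shu \cite{ZS} found the extremal graph for odd $m$, and even $m$ was treated in \cite{LFP,LouLuZhai}. Lou, Lu and Zhai \cite{LouLuZhai} asked for the extremal graphs when $r\ge3$; the question is recalled in the recent paper \cite{Cycles}. We know of no earlier determination of these graphs for any $r\ge3$.

Fix $r\ge3$ and put $\alpha=1-1/r$ and $\beta=1-2/r$. Call a graph \emph{admissible} if it is $K_{r+1}$-free, is not $r$-partite, and has no isolated vertices. Call it \emph{extremal} if it has the largest spectral radius among admissible graphs of its size. Let $K$ be a complete $r$-partite graph whose parts $V_1,\dots,V_r$, listed in any order, have at least two vertices each. We define three types of graphs with \emph{core} $K$.
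\begin{description}[leftmargin=2em]
\item[Type $\tA$.] Delete an edge $v_1v_2$ with $v_i\in V_i$. Add a vertex $w$ joined to $v_1$, to $v_2$, and to a nonempty subset of each of $V_3,\dots,V_r$.
\item[Type $\tB$.] Add a vertex $w$ joined to a nonempty subset of each of $V_2,\dots,V_r$. Add a vertex $u$ joined to $w$ and to one vertex of each of $V_2,\dots,V_r$, where at least one of these $r-1$ vertices is not adjacent to $w$.
\item[Type $\tC$.] Delete a star with at least two edges that avoids some vertex of every part. Add a vertex $w$ joined to one vertex of each part, including the center and a leaf of the star.
\end{description}
Our main result answers the question for large $m$.

\begin{theorem}\label{thm:main}
For every $r\ge3$ and all sufficiently large $m$, every extremal graph with $m$ edges is of type $\tA$, $\tB$ or $\tC$.
\end{theorem}

The next theorem gives the type and the core. Let $T_{h,r}$ be the Tur\'an graph and $t_r(h)$ its size. Write
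\[
m=t_r(h)+k,\qquad 0\le k<t_r(h+1)-t_r(h),\qquad \theta=\frac{k}{\alpha h}\in[0,1).
\]
For a core $K$, put $\nu=m-e(K)$. Let $g(\nu)=0$ if $\nu\ge2r-1$, and $g(\nu)=\max\{1,r-\nu\}$ otherwise. Finally, let $\tau=1/(r+1)$ if $h\not\equiv0,1\pmod r$. In the other two residue classes, let $\tau$ be the root in $(1/(r+1),1/r)$ of
\[
2(r+1)\tau-2=\frac{\tau^4}{r(r-2)}.
\]

\begin{theorem}\label{thm:param}
Fix $r\ge3$ and $\varepsilon>0$, and let $G$ be extremal with $m$ edges, where $m$ is sufficiently large. Then the core $K$ can be chosen so that the following statements hold.
\begin{enumerate}[label=(\roman*),leftmargin=2.4em]
\item If $k\le2r-2$, then $K$ minimizes $\alpha\nu+g(\nu)$ among complete $r$-partite graphs of order $h$.
\item If $k\ge2r-1$ and $\theta\le\tau-\varepsilon$, then $K=T_{h,r}$ and $G$ is of type $\tB$.
\item If $\tau+\varepsilon\le\theta\le\beta-\varepsilon$, then $K=T_{h,r}$ and $G$ is of type $\tA$.
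\item If $\theta\ge\beta+\varepsilon$, then $K$ has order $h+1$ and $\nu=O(h^{1/4})$. With $\xi=\sqrt{2(1-\theta)h}/r$, one part has order $h/r+(r-1)\xi+o(\sqrt h)$ and the others have order $h/r-\xi+o(\sqrt h)$.
\end{enumerate}
In (i) and (iv), $G$ is of type $\tB$ if $\nu\ge2r-1$, of type $\tA$ if $r-1\le\nu\le2r-2$, and of type $\tC$ if $\nu\le r-2$. For all values of $\theta$,
\[
\rho(G)=\sqrt{2\alpha m}-\alpha(1-\theta)\min\{\theta,\beta\}+o(1).
\]
\end{theorem}

In (ii) and (iii), Proposition~\ref{prop:linear} also describes how the neighbors of $w$ are divided among the parts when $\theta$ is bounded away from zero. We obtain a sharp refinement of \eqref{eq:nik} and an analogue of the theorem of Zhai and Shu.

\begin{corollary}\label{cor:sharp}
Every admissible graph with $m$ edges satisfies $\rho^2\le2\alpha(m-r-1)+o(1)$ as $m\to\infty$. If $m=t_r(h)+r-1$ and $h$ is sufficiently large, then the extremal graph is unique. It is the graph of type $\tA$ with core $T_{h,r}$ in which $V_1,V_2$ are two largest parts and $w$ has degree $r$. If also $r\mid h$, then it attains the bound up to $o(1)$.
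\end{corollary}

The guiding idea comes from Wu and Lu \cite{WuLu}. They reduce an extremal graph to a complete multipartite core with a few exceptional vertices, which carry the coloring obstruction. Such a vertex contributes linearly in its degree to the size, but quadratically to the spectral radius, so the spectral problem favors concentrated defects. When the size is fixed, the two contributions are subtracted from each other. A vertex of degree $x\rho$ then wastes about $x(1-x)\rho$ edges. This cost is concave and vanishes at both ends, so at most one vertex has intermediate degree. The obstruction is either merged with that vertex, as in type $\tA$, or placed on a vertex of degree $r$.

The main difficulty is precision. The core may be unbalanced by $\Theta(m^{1/4})$ vertices, the number of irregular edges need not be bounded, and some candidates agree to several orders. We therefore replace the first-order expansion of \cite{WuLu} by an exact resolvent identity. Related devices are Zhang's walk series \cite{Zhang} and the comparison of secular functions in \cite{OWu}. The constructions are modeled on those of \cite{Brouwer,KP}. Apart from standard facts, we quote only the Motzkin--Straus theorem and the stability theorem of \cite{LLZ}.

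Section~2 discusses the coloring obstruction and the constructions. Section~3 proves the expansions and solves the resulting optimization problems. Section~4 reduces an arbitrary extremal graph to that setting. Section~5 contains the proofs of the results above and some remarks.

\section{The coloring obstruction and the three constructions}

\subsection{Templates}

A \emph{template} is a graph with a vertex partition $V_1,\dots,V_r,S$ in which the $V_i$ are nonempty independent sets and $S\ne\varnothing$. Its core $K$ is the complete $r$-partite graph with parts $V_i$. Put
\[
n_i=|V_i|,\qquad N=\sum_in_i,\qquad a_i=n_i-N/r,\qquad L=\tfrac12\sum_ia_i^2 .
\]
An edge of $K$ that is absent from the template is \emph{missing}. We use the following notation.
\begin{itemize}[leftmargin=2em,itemsep=0pt]
\item $j$ is the number of missing edges, and $\mu_v$ is the number of them at $v$.
\item $\ell$ is the number of edges meeting $S$.
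\item For $v\in S$, $d_v$ is the number of neighbors of $v$ in $K$.
\item $w\in S$ maximizes $d_v$. We put $d=d_w$ and $q=\ell-d$, so $q$ edges meet $S\setminus\{w\}$.
\end{itemize}
If the template has $m$ edges, then
\begin{equation}\label{eq:size}
m=\alpha N^2/2-L-j+\ell,\qquad \nu=\ell-j .
\end{equation}

\begin{lemma}\label{lem:obs}
Every admissible template has the following properties.
\begin{enumerate}[label=(\alph*),leftmargin=2.2em]
\item $\ell\ge r$. If $\ell=r$, then $S=\{w\}$ and $w$ has exactly one neighbor in each part.
\item If $w$ has no neighbor in some part, then $q\ge r$. Otherwise $j\ge d'd''\ge1$, where $d',d''$ are the two smallest numbers of neighbors of $w$ in a part.
\item If $j=0$, then $S$ spans an edge, $q\ge r$ and $\ell\ge2r-1$. If $j=0$ and $q=r$, then the template is of type $\tB$.
\item If $j=1$ and $q=0$, then the template is of type $\tA$.
\end{enumerate}
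\end{lemma}

\begin{proof}
Let $J$ be a minimal non-$r$-partite subgraph. It has minimum degree at least $r$, and it meets $S$.

(a) A vertex of $J$ in $S$ gives $\ell\ge r$. If equality holds, then all edges meeting $S$ are incident with this vertex and lie in $J$. Any other vertex of $S$ would be a vertex of degree one in $J$, so $S=\{w\}$. If $w$ had no neighbor in some part, it could be added to that part.

(b) In the first case $V(K)\cup\{w\}$ induces an $r$-partite graph, so $J$ meets $S\setminus\{w\}$. In the second case, choose one neighbor of $w$ from each part uniformly at random. The chosen set always contains a missing edge, and it contains a given missing edge with probability at most $1/(d'd'')$.

(c) No vertex of $S$ has neighbors in all parts, since this would give a $K_{r+1}$. Thus every vertex of $S$ has an available color, and $J$ must contain an edge inside $S$. Its ends meet at least $2r-1$ edges, and one end $u$ differs from $w$. If $q=r$, the argument in (a) gives $S=\{u,w\}$ and shows that $u$ has degree $r$. The nonempty lists of colors available to $u$ and $w$ must be the same singleton, say $\{1\}$. As the neighborhood of $u$ is not a clique, we obtain type $\tB$.

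(d) Here $S=\{w\}$, and $w$ has neighbors in all parts. Every choice of one such neighbor from each part contains the missing edge. This is type $\tA$.
\end{proof}

\subsection{The constructions}

\begin{proposition}\label{prop:adm}
All graphs of types $\tA$, $\tB$ and $\tC$ are admissible.
\end{proposition}

\begin{proof}
Each part has a vertex that lies on no missing edge. These $r$ vertices force every proper $r$-coloring to be constant on the parts. In types $\tA$ and $\tC$, the vertex $w$ then sees all colors. In type $\tB$, the adjacent vertices $u$ and $w$ are both forced to take the color of $V_1$.

In types $\tA$ and $\tC$, a $K_{r+1}$ would consist of $w$ and one neighbor from each part, but such a set contains a missing edge. In type $\tB$, a $K_{r+1}$ would contain $u$ and all its $r$ neighbors, which do not form a clique.
\end{proof}

Let $K$ be a core with $n_1\ge\dots\ge n_r$ and $\nu=o(n_r)$. We define the \emph{standard graph} $G(K)$, which has $m$ edges, as follows.
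\begin{itemize}[leftmargin=2em,itemsep=0pt]
\item If $\nu\ge2r-1$, take type $\tB$, where $w$ has $\nu-r$ neighbors in $K$: one in each of $V_2,\dots,V_{r-1}$ and the rest in $V_r$.
\item If $r-1\le\nu\le2r-2$, take type $\tA$, where $w$ has $\nu+1$ neighbors.
\item If $\nu\le r-2$, take type $\tC$, where the star has its center in $V_1$ and its $r-\nu$ leaves in $V_2$.
\end{itemize}
In each case $G(K)$ has $g(\nu)$ missing edges. We also need a suitable unbalanced core. Put
\[
L_*=\alpha(h+1)^2/2-m=(1-\theta)\alpha h+O(1).
\]
A core of order $h+1$ has $\nu=L-L_*$.

\begin{lemma}\label{lem:core}
There is a core $K_*$ of order $h+1$ with $\nu=O(h^{1/4})$ and
$(a_1,\dots,a_r)=\xi_*(r-1,-1,\dots,-1)+O(h^{1/4})$, where $\xi_*\ge0$ and $r(r-1)\xi_*^2=2L_*$.
\end{lemma}

\begin{proof}
Start with $T_{h+1,r}$, for which $L<L_*$. Move $x$ vertices from each of $V_2,\dots,V_r$ to $V_1$, with $x$ maximal subject to $L\le L_*$. Since $L=r(r-1)x^2/2+O(x+1)$, we get $x=\xi_*+O(1)$ and $L_*-L=O(\sqrt h)$. The parts $V_2,V_3$ still differ in order by at most one. Moving $x'$ vertices from $V_3$ to $V_2$ therefore increases $L$ by $x'^2+O(x')$. For the largest $x'$ that keeps $L\le L_*$, both $x'$ and $L_*-L$ are $O(h^{1/4})$.
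\end{proof}

\section{Templates and finite optimization}

From now on, $G$ runs through a sequence of extremal graphs with $m\to\infty$, and asymptotic notation refers to this sequence. It suffices to prove each assertion along a subsequence of every such sequence. We may thus assume that $h\bmod r$ is constant and that $\theta$ converges. In Sections~3 and~4, $\theta\in[0,1]$ denotes the limit. Put
\[
\lambda=\rho(G),\qquad n=\lambda/\alpha,\qquad \Delta=m-\alpha n^2/2 .
\]
The number $n$ need not be an integer. A template is \emph{near-Tur\'an} if it has $m$ edges, $N=n+O(1)$, and $L,j,\ell=O(n)$. Throughout this section we assume that $G$ is such a template; this is proved in Section~4. In particular, $h=n+O(1)$.

\subsection{A spectral expansion for templates}

Consider any near-Tur\'an template. Let $H$ be the adjacency matrix of its missing edges, let $Q$ be its biadjacency matrix between $V(K)$ and $S$, and let $A_S$ be its adjacency matrix on $S$. Let $U$ be the block diagonal matrix with an all-ones block on each $V_i$. Put
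\[
M_0=\lambda I+U,\qquad P=H-Q(\lambda I-A_S)^{-1}Q\T,\qquad M=M_0+P.
\]
The norms of $H$, $Q$ and $A_S$ are $O(\sqrt n)$. Hence $P$ has norm $O(\sqrt n)$ and bounded entries, and $M$ is positive definite with $\|M^{-1}\|=O(1/\lambda)$. Define
\[
\kappa=\lambda+N/r,\qquad \Phi=\kappa^2\bigl(\one\T M^{-1}\one-1\bigr).
\]
Let $z$ be the vector on $V(K)$ whose value on $V_i$ is $z_i=\kappa/(\kappa+a_i)=1+O(n^{-1/2})$. Finally, put
\[
\delta=Hz,\qquad \sigma=Q\T z,\qquad \eta=(\lambda I-A_S)^{-1}\sigma,\qquad p=Pz=\delta-Q\eta .
\]
We write $|\cdot|$ for the Euclidean norm.

\begin{lemma}\label{lem:sign}
Every admissible near-Tur\'an template has $\Phi\le0$, and $\Phi(G)=0$. Moreover,
\begin{equation}\label{eq:Phi}
\Phi=\kappa(\alpha N-\lambda)-\lambda\sum_i\frac{a_i^2}{\kappa+a_i}+\Psi,
\qquad \Psi=-z\T Hz+\sigma\T\eta+p\T M^{-1}p .
\end{equation}
\end{lemma}

\begin{proof}
Let $A$ be the adjacency matrix of an admissible near-Tur\'an template. By extremality of $G$, the matrix $\lambda I-A$ is positive semidefinite, and it is singular for $G$ itself. The Schur complement of its block $\lambda I-A_S$ is $M-\one\one\T$. This gives the first assertion.

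For \eqref{eq:Phi}, use $M_0z=\kappa\one$ and
\begin{equation}\label{eq:res}
M^{-1}=M_0^{-1}-M_0^{-1}PM_0^{-1}+M_0^{-1}PM^{-1}PM_0^{-1}.
\end{equation}
The last two terms contribute $\Psi$. The first term gives $\one\T M_0^{-1}\one=r-\lambda\sum_i(\kappa+a_i)^{-1}$, and
$(\kappa+a_i)^{-1}=\kappa^{-1}-a_i\kappa^{-2}+a_i^2\kappa^{-2}(\kappa+a_i)^{-1}$ with $\sum_ia_i=0$.
\end{proof}

We record two further formulas. Since $\kappa=n+(N-n)/r$, equation \eqref{eq:size} gives
\begin{equation}\label{eq:Delta}
\Delta=\kappa(\alpha N-\lambda)+\tfrac12\alpha\beta(N-n)^2-L-j+\ell .
\end{equation}
Also,
\begin{equation}\label{eq:imb}
\lambda\sum_i\frac{a_i^2}{\kappa+a_i}=(2\alpha+o(1))L,
\qquad
\lambda\sum_i\frac{a_i^2}{\kappa+a_i}=2\alpha L-\frac\alpha n\sum_ia_i^3+O(1).
\end{equation}

\begin{lemma}\label{lem:exp}
The following expansions hold for near-Tur\'an templates.
\begin{enumerate}[label=(\alph*),leftmargin=2.2em]
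\item $\Phi=\Delta-\beta L-j-\ell+\bigl(\sum_v\mu_v^2+\sum_{v\in S}d_v^2\bigr)/\lambda+O(\sqrt n)$.
\item If $j,\ell=o(n)$, then $\Psi=-z\T Hz+(|\delta|^2+|\sigma|^2)/\lambda+o\bigl((j+d+dq)/\lambda\bigr)$.
\item Suppose that $\theta>0$, $N=h$ and $L,j,q=o(n)$. Let $\pi_id$ be the number of neighbors of $w$ in $V_i$. Then
\[
\Phi=C_0-2(1-\theta)j-2\theta q-W(a,\pi)+o(1+L+j+q),
\]
where $C_0$ does not depend on the template and
\[
W(a,\pi)=(\alpha-\theta)|a|^2+\alpha\theta^2\bigl(2\,\pi\cdot a+\theta^2|\pi|^2\bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The matrix $R=U+P$ has bounded entries, and $M^{-1}=I/\lambda-R/\lambda^2+RM^{-1}R/\lambda^2$. As $|p\T Rp|=O(\|p\|_1^2)$ and $|Rp|^2=O(n\|p\|_1^2)$, we have
\begin{equation}\label{eq:pp}
p\T M^{-1}p=|p|^2/\lambda+O(\|p\|_1^2/\lambda^2).
\end{equation}
The vector $\eta$ is nonnegative and satisfies $\lambda\eta=\sigma+A_S\eta$. Hence
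\begin{equation}\label{eq:se}
\sigma\T\eta=|\sigma|^2/\lambda+\sigma\T A_S\eta/\lambda .
\end{equation}

(a) We have $|\sigma|,|\delta|,\|p\|_1=O(n)$, $|\eta|=O(1)$ and $|Q\eta|=O(\sqrt n)$. Thus \eqref{eq:pp} and \eqref{eq:se} give $\Psi=-2j+(\sum\mu_v^2+\sum d_v^2)/\lambda+O(\sqrt n)$. Now combine \eqref{eq:Phi}, \eqref{eq:Delta} and \eqref{eq:imb}, using $2\alpha-1=\beta$.

In (b) and (c), the graph on $S$ has at most $q=o(n)$ edges. The equation $\lambda\eta=\sigma+A_S\eta$ then yields, in turn,
\[
\max_v\eta_v=O(d/\lambda),\qquad \max_{v\ne w}\eta_v=O(q/\lambda),\qquad \sum_v\eta_v=O(\ell/\lambda).
\]
Every edge inside $S$ has an end $v\ne w$, and $\sigma_v=O(q)$ for this end. The last term in \eqref{eq:se} is therefore $O(dq^2/\lambda^2)=o(dq/\lambda)$.

(b) We have $\|\delta\|_1=O(j)$, $\|Q\eta\|_1=O(d\ell/\lambda)$ and $\|Q\eta\|_\infty=O(\ell/\lambda)$. Consequently $|p|^2=|\delta|^2+o(j+d)$ and $\|p\|_1^2/\lambda=o(j+d)$. Substitute these estimates into \eqref{eq:pp}.

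(c) By \eqref{eq:size}, $d=m'+L+j-q$, where $m'=m-\alpha h^2/2=(\theta+o(1))\lambda$. Thus
\[
d^2/\lambda=m'^2/\lambda+2\theta(L+j-q)+o(L+j+q).
\]
Next, $\sigma_w=d-(d/\kappa)\,\pi\cdot a+O(L/n)$, and the other vertices of $S$ contribute $O(q^2)$ to $|\sigma|^2$. Hence
\[
\sigma\T\eta=d^2/\lambda-2\alpha\theta^2\,\pi\cdot a+o(1+L+q).
\]
Let $\chi$ be the indicator vector of the neighbors of $w$ in $K$. Then $p=-\eta_w\chi+p'$, where $\eta_w=\theta+o(1)$ and $|p'|=O(j+q)$. The terms of $p\T M^{-1}p$ that involve $p'$ are $o(j+q)$. For every vector $x$,
\begin{equation}\label{eq:M0}
x\T M_0^{-1}x=\frac{|x|^2}{\lambda}-\sum_i\frac{x(V_i)^2}{\lambda(\lambda+n_i)},
\qquad\text{where } x(V_i)=\sum_{v\in V_i}x_v .
\end{equation}
Since $\|P\|=o(\lambda)$, it follows that $p\T M^{-1}p=\theta^3-\alpha\theta^4|\pi|^2+o(1+j+q)$. Finally, $z\T Hz=2j+o(j)$. Substitution into \eqref{eq:Phi} proves (c), with $C_0=\kappa(\alpha h-\lambda)+m'^2/\lambda+\theta^3$.
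\end{proof}

\subsection{Templates with few irregular edges}

\begin{proposition}\label{prop:sparse}
Suppose that $G$ has $j,\ell=o(n)$. Then $G$ is of type $\tB$, $\tA$ or $\tC$ according as $\nu\ge2r-1$, $r-1\le\nu\le2r-2$ or $\nu\le r-2$. In particular, $j=g(\nu)$. In the second case, the missing edge joins two largest parts.
\end{proposition}

\begin{proof}
Order the parts so that $n_1\ge\dots\ge n_r$. Then $z_1\le\dots\le z_r$, and distinct values $z_i$ differ by at least $1/(2n)$. We compare $G$ with the standard graph $G'=G(K)$ on the same core. Lemma~\ref{lem:sign} gives $\Psi(G)\ge\Psi(G')$.

We first bound the contribution of the missing edges. For a missing edge $e=xy$ with $z_x\le z_y$, put
\[
\phi_e=z_xz_y-z_1z_2\ge\tfrac12\bigl((z_x-z_1)+(z_y-z_2)\bigr).
\]
Both differences on the right are nonnegative. Let $\phi=\sum_e\phi_e$, and let $D$ be the number of unordered pairs of disjoint missing edges. In the expansion of $|\delta|^2$, each missing edge $e$ contributes at most $z_1^2+z_2^2+O(\phi_e)$. Each of the $j(j-1)-2D$ ordered pairs $(e,e')$ of distinct intersecting missing edges contributes at most $z_2^2+O(\phi_e+\phi_{e'})$. Since $j=o(\lambda)$, we obtain
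\begin{equation}\label{eq:star}
-z\T Hz+\frac{|\delta|^2}{\lambda}\le F(j)-\phi-\frac D\lambda,
\qquad F(j):=-2jz_1z_2+\frac{jz_1^2+j^2z_2^2}{\lambda}.
\end{equation}
For the missing edges of $G'$, the left side equals $F(g(\nu))$. We use Lemma~\ref{lem:exp}(b) and \eqref{eq:star} in each of the following cases.

\smallskip\noindent\emph{Case 1: $\nu\ge2r-1$.} Here
\[
\lambda\Psi(G')=z_r^2\bigl((\nu-r)^2+(r-1)^2\bigr)+o(\nu).
\]
Suppose that $j\ge1$. We have $|\sigma|^2\le z_r^2d\ell=z_r^2(\ell^2-\ell q)$, and the term $\ell q$ absorbs the error $o(dq)$. As $\ell=\nu+j$, this gives
\[
\Psi(G)\le-(2-o(1))j+z_r^2\ell^2/\lambda=\Psi(G')-(2-o(1))j,
\]
a contradiction. Thus $j=0$.

By Lemma~\ref{lem:obs}(c), $b:=q-r\ge0$ and $\sum_{v\ne w}d_v\le b+r-1$. Also $\nu-r=d+b$. Suppose that $b\ge1$. Then
\[
\lambda\bigl(\Psi(G')-\Psi(G)\bigr)\ge z_r^2\,\Gamma-o(db+b^2),
\]
where $\Gamma=2db+b^2+(r-1)^2-(b+r-1)\min\{d,b+r-1\}$. If $d\ge b+r-1$, then $\Gamma=2b(d-r+1)\ge2db/r\ge(db+b^2)/r$. Otherwise $\Gamma=db+b^2-(r-1)(d-r+1)$. Here the subtracted term is nonpositive if $d<r$, and is at most $(1-1/r)db$ if $d\ge r$. So $\Gamma\ge(db+b^2)/r$ in all cases, a contradiction. Hence $q=r$, and $G$ is of type $\tB$.

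\smallskip\noindent\emph{Case 2: $r-1\le\nu\le2r-2$.} Lemma~\ref{lem:obs}(c) gives $j\ge1$, and thus $\ell=O(j)$. Therefore $\Psi(G)\le-(2-o(1))j$, whereas $\Psi(G')=-2+o(1)$. So $j=1$ and $\ell=\nu+1$. Now
\[
0\ge\Psi(G')-\Psi(G)\ge\phi+\Bigl(\ell^2-\sum_vd_v^2-o(1)\Bigr)\Big/\lambda .
\]
This forces $d=\ell$ and $\phi=0$. By Lemma~\ref{lem:obs}(d), $G$ is of type $\tA$. Since $\phi=0$, the missing edge joins two largest parts.

\smallskip\noindent\emph{Case 3: $\nu\le r-2$.} Write $\ell=r+b$, so that $b\ge0$ and $j=g(\nu)+b\ge2$. If $b\ge1$, then
\[
\Psi(G)-\Psi(G')\le F(j)-F(j-b)+o(b)=-(2-o(1))b,
\]
which is impossible. Thus $\ell=r$, and Lemma~\ref{lem:obs}(a) applies. We obtain
\[
0\ge\Psi(G')-\Psi(G)\ge\phi+(D-o(j))/\lambda .
\]
If there are two disjoint missing edges, then at most four edges meet both of them. In that case $D\ge\max\{1,j-5\}\ge j/6$, a contradiction. Hence the missing edges form a star or a triangle. The neighborhood of $w$ contains a missing edge, so a star gives type $\tC$.

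It remains to exclude a triangle $x_1x_2x_3$. In this case $\phi=0$, so its three parts have equal order and a common value $\zeta=1+o(1)$ of $z$. We may assume that $w$ is adjacent to $x_1$ and $x_2$. Choose $x_4\ne x_3$ in the part of $x_3$, not adjacent to $w$. Form $G''$ by adding $x_2x_3$ and deleting $x_1x_4$. This graph is of type $\tC$.

The graphs $G$ and $G''$ have the same values of $z\T Hz$ and $\sigma\T\eta$, and both have $|\delta|^2=12\zeta^2$. In both, $p=\delta-\sigma_w\chi/\lambda$, where $\chi$ is the indicator vector of the neighborhood of $w$. By \eqref{eq:res} and \eqref{eq:M0},
\[
p\T M^{-1}p=\frac{|\delta|^2}{\lambda}-\frac{1}{\lambda^2}\Bigl(2\sigma_w\,\delta\cdot\chi+\alpha\sum_i\delta(V_i)^2+\delta\T H\delta+o(1)\Bigr).
\]
On $(x_1,x_2,x_3,x_4)$, the vector $\delta/\zeta$ is $(2,2,2,0)$ for $G$ and $(3,1,1,1)$ for $G''$. In passing from $G$ to $G''$, the quantity $\delta\cdot\chi$ does not increase. Up to the factor $\zeta^2$, the sum $\sum_i\delta(V_i)^2$ rises from $12$ to $14$, and $\delta\T H\delta$ falls from $24$ to $18$. Hence $\Psi(G'')-\Psi(G)\ge(6-2\alpha-o(1))/\lambda^2>0$, a contradiction.
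\end{proof}

We next optimize the core in the two situations in which this proposition will be used.

\begin{proposition}\label{prop:small}
Suppose that $\theta=0$ and that $G$ has $N=h$ and $L,j,\ell=o(n)$. Then its core minimizes $\alpha\nu+g(\nu)$ among complete $r$-partite graphs of order $h$.
\end{proposition}

\begin{proof}
Consider $G$, or the standard graph on any core of order $h$ with $L=o(n)$. Then $\nu\ge k\ge0$, and $\nu-L$ does not depend on the core. We claim that
\[
\Psi=-2g(\nu)+k^2/\lambda+o(1+L).
\]
If $\nu\le2r-2$, then $j$, $\ell$ and $k$ are bounded, and the claim follows from Lemma~\ref{lem:exp}(b) and Proposition~\ref{prop:sparse}. Otherwise the graph is of type $\tB$, and $\Psi=\sigma_w^2/\lambda+o(1)$. Here $\sigma_w=(\nu-r)(1+O(\sqrt L/n))$ and $\nu=k+L+O(1)=o(n)$, so the claim follows again.

By \eqref{eq:Phi} and \eqref{eq:imb}, $\Phi=C_1-2(\alpha\nu+g(\nu))+o(1+L)$, with $C_1$ independent of the core. Comparison with $G(T_{h,r})$ shows that $G$ has $L=O(1)$. A core that minimizes $\alpha\nu+g(\nu)$ also has $L=O(1)$. Since $\alpha\nu+g(\nu)$ is a multiple of $1/r$, Lemma~\ref{lem:sign} completes the proof.
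\end{proof}

\begin{proposition}\label{prop:unbal}
Suppose that $G$ has $N=h+1$ and $j,\ell=o(n)$. Then $\nu=O(n^{1/4})$, and, after the parts are reordered, $a=\xi_*(r-1,-1,\dots,-1)+o(\sqrt n)$.
\end{proposition}

\begin{proof}
Both $G$ and $G(K_*)$ have $\Psi=-2g(\nu)+o(1+|\nu|)$ and $L=L_*+\nu$. Hence both satisfy
\[
\Phi=C_2-2\bigl(\alpha\nu+g(\nu)\bigr)+\frac\alpha n\sum_ia_i^3+o(|\nu|)+O(1),
\]
with the same $C_2$. Note that $|\nu|/r\le\alpha\nu+g(\nu)\le|\nu|+r$.

We use the elementary inequality $\sum_ia_i^3\le c_r|a|^3$ for $\sum_ia_i=0$, where $c_r=(r-2)/\sqrt{r(r-1)}$. Equality holds only for nonnegative multiples of permutations of $(r-1,-1,\dots,-1)$. Indeed, by Lagrange multipliers a maximizer on the unit sphere takes two values. If the positive value occurs $s$ times, the sum is $(r-2s)/\sqrt{rs(r-s)}$, which is largest for $s=1$.

For $G$ we have $|a|^3=(2L_*)^{3/2}+O(\sqrt n\,|\nu|)$. For $K_*$ we have $\sum_ia_i^3=c_r(2L_*)^{3/2}+O(n^{5/4})$ and $\nu=O(n^{1/4})$. So $\Phi(G)\ge\Phi(G(K_*))$ implies that $G$ satisfies
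\[
\frac{|\nu|}{r}+\frac\alpha n\Bigl(c_r|a|^3-\sum_ia_i^3\Bigr)=O(n^{1/4}).
\]
This bounds $\nu$. It also shows that every limit point of $a/\sqrt n$ gives equality in the elementary inequality.
\end{proof}

\subsection{Templates with a vertex of intermediate degree}

\begin{proposition}\label{prop:linear}
Suppose that $0<\theta\le\beta$ and that $G$ has $N=h$ and $L,j,q=o(n)$. Then the core is $T_{h,r}$, and $G$ is of type $\tA$ or $\tB$. It is of type $\tB$ if $\theta<\tau$ and of type $\tA$ if $\theta>\tau$.

Up to $o(n)$ exceptions, the neighbors of $w$ are placed as follows. They avoid one largest part in type $\tB$ and two largest parts in type $\tA$. They are divided evenly among the smallest of the other parts. If these are filled, the rest are divided evenly among the remaining parts.
\end{proposition}

\begin{proof}
Put $c=1/((r-1)\theta)$. For $s\in\{1,2\}$, let $\omega_s$ be the minimum of $W(a,\pi)$ over the following pairs: $a$ comes from a core of order $h$, and $\pi\in[0,c]^r$ has sum $1$ and at least $s$ zero coordinates. The minimum exists, because $\alpha-\theta\ge1/r$ and $(r-2)c>1$.

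The constraint $\pi_i\le c$ is the limiting form of $\pi_id\le n_i$. Thus any fixed pair allowed for $s=1$ is approached by graphs of type $\tB$ with $m$ edges. Any fixed pair allowed for $s=2$ is approached by graphs of type $\tA$. By Lemmas~\ref{lem:sign} and~\ref{lem:exp}(c), $G$ satisfies
\begin{equation}\label{eq:cost}
2(1-\theta)j+2\theta q+W(a,\pi)\le\min\{2r\theta+\omega_1,\ 2(1-\theta)+\omega_2\}+o(1+L+j+q).
\end{equation}
Since $W\ge2L/r-O(\sqrt L)$, it follows that $L+j+q=O(1)$. Pass to a subsequence on which $a,j,q$ are constant and $\pi$ converges.

By Lemma~\ref{lem:obs}(b), either $q\ge r$ and $\pi$ has a zero coordinate, or $j\ge1$ and the limit of $\pi$ has two zero coordinates. In the first case, \eqref{eq:cost} forces $j=0$, $q=r$ and $W\to\omega_1$, so $G$ is of type $\tB$. In the second case, it forces $j=1$, $q=0$ and $W\to\omega_2$, so $G$ is of type $\tA$. In either case, the type of $G$ attains the minimum in \eqref{eq:cost}.

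We now solve the two minimization problems. If two parts differ in order by at least two, move a vertex from the larger to the smaller. This decreases $|a|^2$ by at least $2$ and increases $\pi\cdot a$ by at most $c$. The change in $W$ is at most
\[
-2(\alpha-\theta)+2\alpha\theta^2c\le-2/r+2\theta/r<0 .
\]
So an optimal core is $T_{h,r}$.

Let $b_i=n_i-\lfloor h/r\rfloor\in\{0,1\}$. It remains to minimize $\sum_i(2b_i\pi_i+\theta^2\pi_i^2)$. By exchanging coordinates, we may take the $s$ prescribed zeros on largest parts. The $i$th summand is strictly convex. Its derivative is less than $2$ if $b_i=0$ and at least $2$ if $b_i=1$. This gives the distribution stated in the proposition.

Finally, we compare the types. Type $\tB$ is strictly better when $2(r+1)\theta-2<\omega_2-\omega_1$, and type $\tA$ when the reverse strict inequality holds.

Suppose that $\theta\le1/(r-1)$, so that $c\ge1$. Let $r_0$ be the number of indices with $b_i=0$. The optimal $\pi$ is uniform on $\min\{r_0,r-s\}$ of them. Hence $\omega_2=\omega_1$ if $r_0\le r-2$. Otherwise $h\equiv0,1\pmod r$, and
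\[
\omega_2-\omega_1=\alpha\theta^4\Bigl(\frac1{r-2}-\frac1{r-1}\Bigr)=\frac{\theta^4}{r(r-2)}.
\]
In both cases, $2(r+1)\theta-2-(\omega_2-\omega_1)$ is increasing in $\theta$ and vanishes at $\tau$.

Suppose that $\theta>1/(r-1)$. Take an optimal $\pi$ for $s=1$. Its second smallest coordinate is at most $1/(r-1)$. Move this mass to the $r-2$ largest coordinates, which have room for it. Each unit moved increases the sum above by at most $4$. Therefore
\[
\omega_2-\omega_1\le\frac{4\theta^2}{r}<4\theta<2(r+1)\theta-2,
\]
and type $\tA$ is strictly better.
\end{proof}

\section{Global reduction to templates}

We quote two results. The Motzkin--Straus theorem \cite{MS} says that
$\sum_{uv\in E(G)}x_ux_v\le\frac\alpha2(\sum_vx_v)^2$ for every $K_{r+1}$-free graph $G$ and every nonnegative vector $x$. The second is the case of cliques in the stability theorem of \cite{LLZ}.

\begin{lemma}[Li--Liu--Zhang]\label{lem:stab}
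Let $r\ge3$, and let $G$ be $K_{r+1}$-free with $m\to\infty$ edges and $\rho(G)^2\ge(\alpha-o(1))2m$. Then there is an $r$-partite Tur\'an graph $T$ on a set $Z\subseteq V(G)$ such that $|E(G)\mathbin{\triangle}E(T)|=o(m)$.
\end{lemma}

\subsection{Finding the core}

Put $\gamma=1/(10r)$.

\begin{lemma}\label{lem:template}
The extremal graph $G$ is a near-Tur\'an template in which $\mu_v\le(\gamma+o(1))\lambda$ for $v\in V(K)$ and $d_v\le(1-\gamma/2)\lambda$ for $v\in S$.
\end{lemma}

\begin{proof}
The disjoint union of $T_{h-1,r}$, the join $C_5\vee K_{r-2}$ and a suitable matching is admissible and has $m$ edges. Hence $n\ge h-O(1)$ and $\Delta\le O(n)$.

Let $y$ be a nonnegative eigenvector for $\lambda$ with $|y|^2=n$. Then $2\sum_{uv\in E(G)}y_uy_v=\alpha n^2$, so
\begin{equation}\label{eq:id}
\Delta=\sum_{uv\in E(G)}(1-y_uy_v)^2+\Bigl(\frac{\alpha n^2}{2}-\sum_{uv\in E(G)}y_u^2y_v^2\Bigr).
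\end{equation}
This is the identity behind Nikiforov's proof of \eqref{eq:nik}. The second term is nonnegative by the Motzkin--Straus theorem. Thus both terms are $O(n)$.

Take $T$ and $Z$ from Lemma~\ref{lem:stab}, and let $Z_1,\dots,Z_r$ be the parts of $T$. Then $|Z|=n+o(n)$, and the adjacency matrices of $G$ and $T$ differ by $o(n)$ in norm. Hence
\[
\alpha n^2-o(n^2)\le y\T A(T)y\le\alpha\Bigl(\sum_{v\in Z}y_v\Bigr)^2,
\]
which gives $|y-\one_Z|^2=o(n)$.

Fix a vertex $v$, and let $d_Z(v)$ be its number of neighbors in $Z$. These neighbors have total weight $d_Z(v)+o(n)$. By \eqref{eq:id}, only $O(n)$ neighbors $u\notin Z$ have $y_uy_v<1/2$. Their total weight is $o(n)$ by the Cauchy--Schwarz inequality. Every other neighbor $u\notin Z$ satisfies $y_u\le2y_vy_u^2$, so these have total weight $o(n)y_v$. The eigenvalue equation now gives, uniformly in $v$,
\begin{equation}\label{eq:y}
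y_v=d_Z(v)/\lambda+o(1).
\end{equation}
Only $o(n^2)$ edges of $T$ are absent from $G$. So sets of linear order, one in each $Z_i$, always span a $K_r$. It follows that every vertex has $o(n)$ neighbors in some $Z_i$. In particular, $y_v\le1+o(1)$.

Let $S=\{v:y_v<1-\gamma\}$. Put each vertex $v\notin S$ in $V_i$, where $Z_i$ is a part in which $v$ has the fewest neighbors. By \eqref{eq:y}, $v$ has at most $\gamma\lambda+o(n)$ non-neighbors in $Z\setminus Z_i$. Two vertices of $V_i$ therefore have linearly many common neighbors in every other part. If they were adjacent, we would find a $K_{r+1}$. Thus each $V_i$ is independent, and $S\ne\varnothing$ because $G$ is not $r$-partite.

Only $o(n)$ vertices outside $Z$ have weight at least $1-\gamma$. All but $o(n)$ vertices of $Z_i$ have the same neighbors in $Z$ as they have in $T$, up to $o(n)$ exceptions. Hence $|V_i\mathbin{\triangle}Z_i|=o(n)$. Together with \eqref{eq:y}, this gives the bounds on $\mu_v$ and $d_v$.

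An edge $uv$ meeting $S$ has $y_uy_v\le1-\gamma/2$, so \eqref{eq:id} gives $\ell=O(n)$. Put $Y_i=\sum_{v\in V_i}y_v^2$ and $Y=\sum_iY_i\le n$. The bound on the second term of \eqref{eq:id} now yields
\[
\frac{\alpha Y^2}{2}-\frac12\sum_i\Bigl(Y_i-\frac Yr\Bigr)^2-\sum_{uv\text{ missing}}y_u^2y_v^2\ \ge\ \frac{\alpha n^2}{2}-O(n).
\]
Therefore $j=O(n)$ and $Y_i=n/r+O(\sqrt n)$.

For $i\ne i'$, the sum of $(1-y_uy_v)^2$ over all $u\in V_i$ and $v\in V_{i'}$ is now $O(n)$. By the Cauchy--Schwarz inequality, $n_in_{i'}=Y_iY_{i'}+O(n^{3/2})$. Since $r\ge3$, these products determine $n_i=n/r+O(\sqrt n)$. Thus $L=O(n)$, and \eqref{eq:size} gives $N=n+O(1)$.
\end{proof}

\subsection{Concentration of the defect}

\begin{theorem}[Global reduction]\label{thm:global}
The template $G$ has $j,q=o(n)$, and $\Delta=(1-\theta)\min\{\theta,\beta\}\lambda+o(n)$. Along a subsequence, one of the following holds.
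\begin{enumerate}[label=(\Roman*),leftmargin=2.6em]
\item $\theta\le\beta$, $N=h$, $L=o(n)$ and $d=\theta\lambda+o(n)$.
\item $\theta\ge\beta$, $N=h+1$ and $d=o(n)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Lemmas~\ref{lem:sign} and~\ref{lem:exp}(a) to $G(K_*)$. This gives $\Delta\le\beta(1-\theta)\lambda+o(n)$. If $\theta\le\beta$, apply them also to a graph with core $T_{h,r}$, taking type $\tB$ if $k\ge2r-1$ and the standard graph otherwise. This gives $\Delta\le\theta(1-\theta)\lambda+o(n)$. In all cases,
\begin{equation}\label{eq:upper}
\Delta/\lambda\le(1-\theta)\min\{\theta,\beta\}+o(1).
\end{equation}

For the lower bound, let $f$ be the function of period one with $f(x)=x(1-x)$ on $[0,1]$. For $x,x'\in[0,1]$,
\begin{equation}\label{eq:sub}
f(x)+f(x')=f(x+x')+2\min\{xx',(1-x)(1-x')\}.
\end{equation}
In particular, $f$ is subadditive. Form a list consisting of the numbers $d_v/\lambda$ for $v\in S$, together with one copy of $1/\lambda$ for each edge inside $S$. Its entries $x$ lie in $[0,1-\gamma/2]$ and have sum $\ell/\lambda$. We also have $\sum_v\mu_v^2\le(2\gamma+o(1))\lambda j$. Since $\Phi(G)=0$, Lemma~\ref{lem:exp}(a) gives
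\begin{equation}\label{eq:lower}
\frac\Delta\lambda\ge\beta\,\frac{L+j}{\lambda}+(1-2\gamma-\beta)\frac j\lambda+\sum_xf(x)-o(1).
\end{equation}

Pass to a subsequence on which $N-h$ is constant and $(L+j)/\lambda$ converges, say to $X$. By \eqref{eq:size},
\begin{equation}\label{eq:ell}
\ell/\lambda\longrightarrow\theta+X-(N-h).
\end{equation}
So the right side of \eqref{eq:lower} is at least $\beta X+f(\theta+X)-o(1)$. The function $\beta X+f(\theta+X)$ is strictly concave on $[0,1-\theta]$, and it exceeds $\beta(1-\theta)$ for $X>1-\theta$. Its minimum is therefore $(1-\theta)\min\{\theta,\beta\}$, and this can be attained only at $X=0$ or $X=1-\theta$.

Comparison with \eqref{eq:upper} gives the formula for $\Delta$ and shows that $X$ is a minimizer. As $1-2\gamma>\beta$, it also gives $j=o(n)$ and
\begin{equation}\label{eq:tight}
\sum_xf(x)=f(\ell/\lambda)+o(1).
\end{equation}

Suppose that $q\ge5\varepsilon'\lambda$ along a subsequence, for some fixed $\varepsilon'\in(0,\gamma/2)$. Then the list contains two disjoint groups whose sums lie in $[\varepsilon',1-\gamma/2]$. Indeed, if two entries are at least $\varepsilon'$, take those. Otherwise, collect two groups with sums in $[\varepsilon',2\varepsilon')$ from the entries other than the largest. By subadditivity and \eqref{eq:sub}, we get $\sum_xf(x)\ge f(\ell/\lambda)+2\varepsilon'^2$, contrary to \eqref{eq:tight}. Thus $q=o(n)$.

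The limit in \eqref{eq:ell} is now the limit of $d/\lambda$, so it lies in $[0,1)$. If $X=1-\theta$, then $\theta\ge\beta$. The limit is then an integer and hence zero, and we obtain (II). Otherwise $X=0$ and $\theta\le\beta$, and we obtain (I).
\end{proof}

\section{Proof of the main theorem and concluding remarks}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:param}]
Take any sequence of extremal graphs with $m\to\infty$, and apply Lemma~\ref{lem:template} and Theorem~\ref{thm:global}. There are three possibilities.

If (I) holds with limit $\theta=0$, then Propositions~\ref{prop:sparse} and~\ref{prop:small} apply. When $k\le2r-2$, they give (i) and the rule for the type. When $k\ge2r-1$, every core of order $h$ has $\nu\ge k$ and $g(\nu)=0$. The unique minimizer is then $T_{h,r}$, and $G$ is of type $\tB$, as required in (ii).

If (I) holds with limit $\theta>0$, then Proposition~\ref{prop:linear} shows that $G$ is of type $\tA$ or $\tB$. It also gives (ii) and (iii).

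If (II) holds, then Propositions~\ref{prop:sparse} and~\ref{prop:unbal} give (iv) and the rule for the type, since $\xi_*=\xi+O(1)$.

Thus no sequence of counterexamples to these statements exists. Finally, $\lambda^2=2\alpha(m-\Delta)$ gives $\lambda=\sqrt{2\alpha m}-\alpha\Delta/\lambda+o(1)$. The formula for $\rho(G)$ follows from Theorem~\ref{thm:global}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
For a near-Tur\'an template with $j,\ell=o(n)$, Lemma~\ref{lem:exp}(b) gives $\Psi=-2j+o(j+\ell)$. By \eqref{eq:Phi}, \eqref{eq:Delta} and \eqref{eq:imb},
\begin{equation}\label{eq:final}
\Phi=\Delta-\tfrac12\alpha\beta(N-n)^2-(\beta+o(1))L-(1+o(1))(j+\ell).
\end{equation}
Suppose that $\Delta\le r+1$ along a sequence of extremal graphs. By Theorem~\ref{thm:global}, every limit of $\theta$ is $0$ or $1$, and $j,\ell=o(n)$. Lemma~\ref{lem:obs}(a) and (c) give $j+\ell\ge r+1$. Since $\Phi(G)=0$, equation \eqref{eq:final} yields $\Delta\ge r+1-o(1)$. This proves the inequality.

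Let $k=r-1$. For $\nu\ge r-1$, the function $\alpha\nu+g(\nu)$ has its unique minimum at $\nu=r-1$, because $\alpha r>1$. So the core is $T_{h,r}$, and Proposition~\ref{prop:sparse} identifies $G$ up to isomorphism. If $r\mid h$, then $L=0$ and $j+\ell=r+1$. Also $h-n=o(1)$, because $\Delta=o(n)$. Now \eqref{eq:final} gives $\Delta=r+1+o(1)$.
\end{proof}

\subsection{Concluding remarks}

The problems with fixed order and with fixed size have different solutions. The extremal graph of Li and Peng \cite{LP} for fixed order is of type $\tA$, with $w$ complete to $V_3,\dots,V_r$. There $w$ has degree about $\frac{r-2}{r-1}\rho$. By Theorem~\ref{thm:global}, every degree in our extremal graphs is at most $(\beta+o(1))\rho$ or at least $(1-o(1))\rho$. Since $\beta<\frac{r-2}{r-1}<1$, their graph is never extremal for its size when it is large.

Theorem~\ref{thm:main} holds for every large $m$, but Theorem~\ref{thm:param} does not give every parameter in closed form. Near the thresholds $\tau$ and $\beta$, we show only that one of the two adjacent descriptions applies. The numbers of neighbors of $w$ in the individual parts are not determined exactly. In case (iv), the exact part sizes depend on which integers near $2L_*$, up to the shift fixed by $h$, are values of $\sum_ia_i^2$ in a prescribed direction, and we do not expect a simple formula for them. We have also not estimated how large $m$ must be.

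It would be interesting to replace the condition $\chi\ge r+1$ by $\chi\ge s$ for a fixed $s>r+1$. Formula \eqref{eq:final} suggests that the constant $r+1$ in Corollary~\ref{cor:sharp} should then be replaced by the least value of $j+\ell$ over $K_{r+1}$-free templates with large parts and chromatic number at least $s$.

\end{document}
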